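# Testing for rough volatility under general microstructure noise: uniform size and the optimal detection rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a test of semimartingale volatility against rough volatility from high-frequency prices with jumps of arbitrary activity. The observation noise may be non-shrinking, nonstationary and polynomially mixing, and its scale need not have any regularity. The statistic is asymptotically standard normal, uniformly over the null class. We also determine the minimax detection rate, with and without noise, and attain it without knowing the Hurst index.

## 1. Previous results and what is new

To my knowledge, the best result for this problem is due to Chong and Todorov [CT, Theorems 3.2 and 3.3]. Their statistic is a self-normalized autocovariance of increments of spot volatility estimates. It converges stably to $N(0,1)$ for each fixed model with Itô semimartingale volatility. It diverges to $-\infty$ for each fixed Volterra model with Hurst index $H<1/2$. Jumps may have arbitrary activity. The noise has the form $n^{-\varpi}\rho_{l/n}\chi_l$, where $\chi$ is stationary and finitely dependent, with moments of all orders.

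For non-shrinking noise ($\varpi=0$), their null hypothesis requires the noise scale $\rho_t$ to be an Itô semimartingale. Their alternative requires $\rho_t$ *itself to be rough* (Assumption H$_1'$(i),(iii)), and the limit in their Lemma A.4 then involves only the noise. In particular, rough volatility observed with i.i.d. noise of fixed variance is not covered.

Related work addresses different questions:

- The minimax rate $n^{-1/(4H+2)}$ for estimating $H$ without noise is obtained in [CHLRS].
- Optimal tests for volatility changes and for constant volatility appear in [BJV] and [BR].
- Liu [L] finds minimax rates for volatility of volatility and leverage under infinite-variation jumps.
- The paper [CCWX] estimates leverage under rough volatility and i.i.d. noise.
- The working paper [CT2], which I know only by title, concerns purely discontinuous prices.

We improve the theorem of [CT] in four ways, using a new statistic.

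1. **Noise.** The same assumption is used under both hypotheses, so the test detects roughness of the price volatility. No regularity of the noise scale is needed. Four moments and $\rho$-mixing of any polynomial order $\iota>1$ suffice. This is the mixing range that [CT, Remark 3] conjecture for their statistic.
2. **Size.** The normal limit holds uniformly over the null class.
3. **Power.** Consistency follows from a condition on local averages of volatility, with no Volterra representation required.
4. **Optimality.** For a rough component $\epsilon B^H$, we prove matching upper and lower bounds on the detection rate:

| | no noise | noise of fixed size |
|---|---|---|
| smallest detectable $\epsilon$, for fixed $H$ | $n^{-(3-4H)/8}$ | $n^{-(3-4H)/16}$ |
| smallest detectable $\frac12-H$, for $\epsilon=1$ | $n^{-1/4}$ | $n^{-1/8}$ |

The autocovariance idea comes from [CT], local characteristic functions from [JT], and pre-averaging from [JLMPV]. We remove the noise with the product $\prod(1+\mathrm i z_p)$, which McLeish [M] used as a proof device. Our normalization adapts the stick-breaking weights of [HHZWA]. The lower bound uses Ingster's second-moment method.

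We do not obtain sharp constants or optimal rates for shrinking noise, and we do not treat the day-to-day differencing in [CT].

## 2. The model and the test

We observe $y_l=x_{l/n}+e_l$ for $0\le l\le n$, where
$$dx_t=b_t\,dt+\sqrt{c_t}\,dW_t+\int\gamma(t,z)\,\tilde\mu(dt,dz)+\int\Gamma(t,z)\,\mu(dt,dz).$$
Relative to a filtration $(\mathcal F_t)$, $W$ is a Brownian motion and $\mu$ is a Poisson measure with intensity $dt\,\lambda(dz)$. Its compensated version is $\tilde\mu$. The coefficients $b,\gamma,\Gamma$ are predictable and $c$ is progressive. Put $\mathcal F=\mathcal F_1$.

Fix $K\ge1$, $\iota>1$, a bounded $\lambda$-integrable function $\bar\gamma$, and a function $\eta$ with $\eta(0+)=0$. Subject to these, models may depend on $n$. We always assume the following.

**(B)** $|b|\le K$, $0\le c\le K$, and $\gamma(t,z)^2+|\Gamma(t,z)|\le\bar\gamma(z)$.

**(N)** There is a sequence $(\chi_l)$, independent of $\mathcal F$, with $\rho$-mixing coefficients $\rho(r)\le Kr^{-\iota}$. The error $e_l$ is $\mathcal F_{l/n}\vee\sigma(\chi_l)$-measurable, with $E[e_l|\mathcal F]=0$ and $E[e_l^4|\mathcal F]\le K$.

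Here $\rho(r)$ is the supremum over $l$ of the maximal correlation between $\sigma(\chi_{l'}:l'\le l)$ and $\sigma(\chi_{l'}:l'\ge l+r)$.

### Window statistics

Divide time into windows $(t_{i-1},t_i]$, where $t_i=i\delta$.

*Version I, for $e\equiv0$.* Put $N=n$, $\delta=1/n$ and $\xi_i=\cos(\sqrt n(y_i-y_{i-1}))$.

*Version II, for any noise satisfying (N), including zero noise.* Put
$$N=\sqrt n,\quad L=\log n,\quad q=\lceil n^{1/4}/L^2\rceil,\quad m=\lceil\sqrt n/q\rceil,\quad \ell=mq,\quad\delta=6\ell/n.$$
Each window contains $6\ell$ observations. Discard the first $\ell$, and let $\bar y_0$ be the mean of the next $\ell$. Split the rest into $2m$ consecutive runs of length $2q$, and let $\bar y_p$ be the mean of the last $q$ observations in run $p$. Set
$$z_p=\mp\frac{\bar y_p-\bar y_0}{m\sqrt\delta},\qquad \Pi_p=\prod_{p'=1}^p(1+\mathrm i z_{p'}),\qquad \xi_i=\operatorname{Re}\Pi_{2m}\,1\{|\Pi_{2m}|\le L\}.$$
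The sign is minus for $p\le m$ and plus for $p>m$.

In both versions $\delta\asymp1/N$.

### The statistic

Choose integers $k\to\infty$ and put
$$h=2k\delta,\qquad J=\lfloor1/h\rfloor,\qquad \kappa=kh.$$
We always assume $\kappa\le1$. Block $j$ starts at $s_j=(j-1)h$ and consists of $2k$ windows. Let $\varsigma_i=-1$ on its first half and $\varsigma_i=1$ on its second half. Define
$$X_j=\frac1{\sqrt{2k}}\sum_{i\in\text{block }j}\varsigma_i\xi_i,\qquad \pi_j=\frac1{J-j+k},\qquad V_j=\sum_{l=2}^j\pi_l(X_{l-1}X_l)^2,$$
$$w_j=\sqrt{\pi_j}\,e^{-V_{j-1}/2},\qquad S_n=\sum_{j=2}^Jw_jX_{j-1}X_j .$$
Our statistic is
$$T_n=\begin{cases}S_n&\text{if }\ \dfrac1J\displaystyle\sum_{j\le J}X_j^2\le\dfrac1{kJ}\sum_{i\le2kJ}\xi_i^2,\\[2mm] -\infty&\text{otherwise.}\end{cases}\tag{1}$$
We reject when $T_n$ is below a lower normal quantile.

### The null class

For $|u|\le1$ let
$$\Phi_t(u)=\delta\int\Big(e^{\mathrm iu\gamma(t,z)/\sqrt\delta}-1-\mathrm iu\gamma(t,z)/\sqrt\delta\Big)\lambda(dz).$$

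**(J)** For $s\le t$ and $|u|\le1$,
$$\big|E[\Phi_t(u)-\Phi_s(u)|\mathcal F_s]\big|+E[|\Phi_t(u)-\Phi_s(u)|^2|\mathcal F_s]\le K(t-s).$$
If $t-s\le\delta$, the second term is also at most $\delta\eta(\delta)$.

Call $v$ a *$K$-semimartingale* if $v=v_0+\int a_t\,dt+M$, where $E|v_0|\le K$, $|a|\le K$, and $M$ is a martingale starting at zero with $d\langle M\rangle_t\le K\,dt$. The martingale may jump. Write
$$\operatorname{osc}_\delta(\beta)=\int_0^1E\big|\beta_t-E[\beta_t|\mathcal F_{(t-\delta)_+}]\big|^2dt.$$
For every fixed predictable $\beta\in L^2(dt\otimes P)$, this tends to zero by martingale convergence and dominated convergence.

The class $\mathcal N$ consists of the models satisfying (B), (N), (J) and the following two conditions:

- $c\ge1/K$, and $c$ is a $K$-semimartingale with martingale part $M$;
- $\operatorname{osc}_\delta(b)+\operatorname{osc}_\delta(\beta)\le\eta(\delta)$, where $d\langle M,W\rangle_t=\beta_t\,dt$.

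Every null model of [CT], in its localized form (their Assumption SH$_0'$), lies in such a class. Indeed, $c$ then has bounded coefficients. The process $\Phi(u)$ has bounded drift, and the variance rate of its martingale part tends to zero uniformly. The oscillation condition is automatic for a fixed model.

## 3. Results

**Theorem 1 (size).** If $\kappa\to0$, then
$$\sup_{\mathcal N}\ \sup_{z\in\mathbb R}\big|P(T_n\le z)-P(N(0,1)\le z)\big|\to0.$$
For a fixed price model in $\mathcal N$, the convergence is $\mathcal F$-stable, with limit independent of $\mathcal F$.

Let $\nabla_jc$ be the average of $c$ over the second half of block $j$ minus its average over the first half.

**Theorem 2 (consistency).** Let $\varrho=\varrho_n>0$ satisfy $k\varrho^2\to\infty$ and
$$\sup_{|t-s|\le h}E|c_t-c_s|^2+\sup_{|t-s|\le\delta}E|c_t-c_s|=o(\varrho),\tag{2}$$
$$\sup_{|t-s|\le h}\ \sup_{|u|\le1}E|\Phi_t(u)-\Phi_s(u)|=o(\varrho).\tag{3}$$
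Then, for every $a>0$,
$$P\Big(T_n>-\infty,\ \ J^{-1}\textstyle\sum_j|\nabla_jc|\ge a\varrho\Big)\to0.$$

**Corollary 3 (Volterra alternatives).** Fix $H\in(0,\frac12)$ and let $\kappa\ge1/\log n$. Suppose
$$c_t=f(v_t),\qquad v_t=\tilde v_t+\int_0^t(t-r)^{H-1/2}\sigma^v_r\cdot dB_r.$$
Here $B$ is a vector Brownian motion, possibly including $W$, and $f\in C^2$ has bounded derivatives. The process $\sigma^v$ is predictable, bounded and uniformly $L^2$-continuous. The process $\tilde v$ is adapted, with $\sup_t\|\tilde v_{t+r}-\tilde v_t\|_2=o(r^H)$. If (3) holds with $\varrho=h^H$, then
$$P\big(T_n>-\infty,\ \inf_t|f'(v_t)|\,|\sigma^v_t|>0\big)\to0.$$

This is the localized alternative of [CT], without their conditions on the noise scale. They state the jump condition (3) at lag $\delta$, but their proof of Lemma A.4 uses it at the block length, as we do. It holds for finite-variation jumps and in their Example 2. By standard localization, the fixed-model conclusions of Theorem 1 and Corollary 3 extend to locally bounded coefficients.

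For local alternatives, fix $H_0\in(0,\frac12)$. Fix also $f\in C^2$ with $1/K\le f\le K$, $f'>0$, and $f',f''$ bounded. Let $\epsilon=\epsilon_n\in(0,1]$ and $H=H_n\in[H_0,\frac12)$, and define
$$\boxed{\ \Lambda_n=(1-2H)\,\epsilon^2N^{3/4-H}.\ }$$

**Theorem 4 (local power).** Take any drift, jumps and noise satisfying (B), (N), (J), and any $K$-semimartingale $v$. Let $B^H$ be a fractional Brownian motion independent of the underlying filtration and of $\chi$. Generate prices with
$$c_t=f(v_t+\epsilon B^H_t).$$
If $\kappa^2\Lambda_n\to\infty$, then $T_n\to-\infty$ in probability.

For the lower bound, let $x_t=\int_0^t\sqrt{c_s}\,dW_s$ and let the errors be i.i.d. $N(0,\tau^2)$, with $\tau$ fixed. Put $N=n$ if $\tau=0$ and $N=\sqrt n$ if $\tau>0$. Let $v_0\sim N(0,1)$ and let $B$ be a Brownian motion. Take $v_0,B,B^H,W,e$ independent. Denote the law of the data by $P_n$ when $c=f(v_0+B+\epsilon B^H)$, and by $Q_n^\nu$ when $c=f(v_0+\nu B)$.

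**Theorem 5 (lower bound).** If $\Lambda_n\to0$, there are $\nu_n\in[1,2]$ such that $d_{TV}(P_n,Q_n^{\nu_n})\to0$. If also $\limsup H_n<1/2$, one may take $\nu_n=1$.

**Corollary 6 (exact rate).** Let $\mathcal N$ be large enough to contain the models $Q_n^\nu$ for $\nu\in[1,2]$, and let $\alpha\in(0,1)$.

(a) There is a single test, not depending on $\epsilon$ or $H$, that has uniform asymptotic level at most $\alpha$ over $\mathcal N$ and is consistent against the alternatives of Theorem 4 whenever $\Lambda_n\to\infty$.

(b) If $\Lambda_n\to0$, every test of uniform asymptotic level $\alpha$ has asymptotic power at most $\alpha$ against $P_n$.

*Proof.* Part (b) follows from Theorem 5. For (a), take $k=\lfloor(\kappa_0/2\delta)^{1/2}\rfloor$ and reject when $T_n$ is below the normal $\alpha/2$-quantile. Some fixed $\kappa_0\in(0,1]$ gives asymptotic level at most $\alpha$. Otherwise a diagonal sequence with $\kappa\to0$ and $k\to\infty$ would contradict Theorem 1. Now apply Theorem 4. ∎

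The choice $\kappa\sim1/\log\log n$ requires no knowledge of $\mathcal N$. It gives exact asymptotic size and is consistent whenever $\Lambda_n/(\log\log n)^2\to\infty$.

In the proofs, $n$ is large, and $C$ and all deterministic $o(\cdot)$ bounds are uniform over windows, blocks and models.

## 4. Removing the noise

Let $\mathcal G_i=\sigma(\chi_l:l\le nt_i)$, $\mathcal H_i=\mathcal F_{t_i}\vee\mathcal G_i$ and $E_i=E[\,\cdot\,|\mathcal H_i]$. On $\mathcal F$-measurable variables, $E_i$ agrees with $E[\,\cdot\,|\mathcal F_{t_i}]$.

In Version I let $U_i=\sqrt n(x_{t_i}-x_{t_{i-1}})$. In Version II let $U_i$ be $\sum_pz_p$ computed from $x$ instead of $y$. It is $\delta^{-1/2}$ times an average of increments of $x$ of length $\delta/3$. In both cases,
$$U_i=\delta^{-1/2}\int_{t_{i-1}}^{t_i}g\Big(\frac{t-t_{i-1}}\delta\Big)dx_t,$$
where $g$ is deterministic, $0\le g\le1$, and $\bar g:=\int_0^1g^2\ge1/9$.

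**Lemma 7.** There are $\mathcal H_i$-measurable variables $\xi_i'$ such that $P(\xi'_i=\xi_i\text{ for all }i)\to1$ and, almost surely,
$$E_{i-1}\xi_i'^4\le C,\qquad |E_{i-1}[Z(\xi_i'-\cos U_i)]|\le C\sqrt\delta/\log n\tag{4}$$
for every $\mathcal F$-measurable $Z$ with $|Z|\le1$.

*Proof.* Only Version II needs proof. Write $\tilde E=E[\,\cdot\,|\mathcal F]$. Norms and variances in Steps 1–3 are also conditional on $\mathcal F$.

*Step 1: sums of errors.* Since $\sum_r\rho(r)\le C$, a sum of $r$ consecutive errors has variance at most $Cr$. Its $L^4$ norm is at most $C\sqrt r$, by the classical doubling argument, which we recall.

Let $a(r)$ be the largest $L^4$ norm of a sum of at most $r$ consecutive errors. Split a sum of at most $2r$ terms into sums $A,B$ of at most $r$ terms each, separated by a gap of $r_0$ terms. Then
$$\tilde EA^2B^2\le Cr^2+\rho(r_0)a(r)^4,\qquad |\tilde EA^3B|,\ |\tilde EAB^3|\le a(r)^2(\tilde EA^2B^2)^{1/2}.$$
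For large fixed $r_0$, this gives $\tilde E(A+B)^4\le3a(r)^4+Cr^2$. Hence $a(2r)\le3^{1/4}a(r)+C\sqrt r$. The claim follows because $3^{1/4}<\sqrt2$.

*Step 2: truncation.* Fix a window, and put
$$\Upsilon=1+\delta^{-1}\sup_{t_{i-1}\le t\le t_i}|x_t-x_{t_{i-1}}|^2.$$
Then $E_{i-1}\Upsilon\le C$. Write $z_p=a_p+\zeta_p$, where $\zeta_p=\mp\bar e_p/(m\sqrt\delta)$ and $\bar e_p$ is the noise part of $\bar y_p$. The variables $a_p$ involve the noise only through $\bar e_0$, and $\sum_pa_p=U_i$. Since $\delta\ell\asymp1$, Step 1 gives
$$\|\zeta_p\|_4\le Cm^{-1/2},\qquad\|a_p\|_2^2\le C\Upsilon/m^2.$$

Put $A=\sum a_p^2$, $B=\sum\zeta_p^2$ and $\Sigma=\sum z_p^2\le4\max(A,B)$. We have $\tilde EA\le C\Upsilon/m$ and $\tilde EB\le C_0$ for some $C_0\ge1$. Mixing gives $\operatorname{Var}B\le C/m$. On $\{\Sigma>8C_0\}$,
$$1+\Sigma\le5\max(A,B)\le5A+10(B-\tilde EB)^2.$$
Therefore
$$\tilde E[(1+\Sigma)1\{\Sigma>8C_0\}]\le C\Upsilon/m.\tag{5}$$
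The modulus $|\Pi_p|$ is nondecreasing in $p$, and $|\Pi_p|^2\le e^\Sigma$. In particular,
$$\tilde E\xi_i^4\le e^{16C_0}+CL^4\Upsilon/m\le C\Upsilon.$$

*Step 3: the mean.* Let $p^*$ be the first $p$ with $|\Pi_p|>L$, and let $p^*=\infty$ if there is none. Set
$$Q_p=\Pi_p\,e^{-\mathrm i(a_1+\dots+a_p)}1\{p<p^*\},\qquad Q_0=1.$$
Then $\xi_i=\operatorname{Re}(e^{\mathrm iU_i}Q_{2m})$, and
$$Q_p-Q_{p-1}=Q_{p-1}[(1+\mathrm ia_p)e^{-\mathrm ia_p}-1]+\mathrm i\zeta_pe^{-\mathrm ia_p}Q_{p-1}-\Pi_pe^{-\mathrm i(a_1+\dots+a_p)}1\{p=p^*\}.$$
The first terms sum to at most $LA/2$ in modulus. The last terms sum to at most $L(1+\Sigma)1\{\Sigma>2\log L\}$. By Step 2, both bounds have conditional expectation at most $CL\Upsilon/m$.

For the middle term, use
$$e^{-\mathrm ia_p}Q_{p-1}=1+(e^{-\mathrm ia_p}-1)Q_{p-1}+\sum_{p'<p}(Q_{p'}-Q_{p'-1}).$$
We have $|Q_p-Q_{p-1}|\le L(|z_p|+|a_p|+1\{p=p^*\})$, so
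$$\sum_p\|Q_p-Q_{p-1}\|_2^2\le CL^2\Upsilon.$$
The errors in $\zeta_p$ are at distance at least $(p-p')q$ from those in $Q_{p'}$, and at least $q$ from those in $\bar e_0$. Using $\tilde E\zeta_p=0$, mixing and Young's convolution inequality, we obtain
$$\begin{aligned}\sum_p|\tilde E[\zeta_pe^{-\mathrm ia_p}Q_{p-1}]|&\le L\rho(q)\sum_p\|\zeta_p\|_2\|a_p\|_2+\sum_{p'<p}\rho((p-p')q)\|\zeta_p\|_2\|Q_{p'}-Q_{p'-1}\|_2\\&\le CL\Upsilon q^{-\iota}.\end{aligned}$$
Since $\iota>1$, our choices of $m$ and $q$ give
$$|\tilde E\xi_i-\cos U_i|\le CL\Upsilon(m^{-1}+q^{-\iota})\le C\Upsilon\sqrt\delta/L.$$

*Step 4: conditioning on past noise.* Put
$$\Delta_i=E_{i-1}\sum_{r\in\{1,4\}}\big|E[\xi_i^r|\mathcal F\vee\mathcal G_{i-1}]-\tilde E\xi_i^r\big|.$$
The first $\ell$ observations of the window were discarded, so $E\Delta_i^2\le CL^8\ell^{-2\iota}$. As $\ell\asymp1/\delta$,
$$P\big(\max_i\Delta_i>\sqrt\delta/L\big)\le CL^{10}\delta^{2\iota-2}\to0.$$
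Let $\xi_i'=\xi_i$ on the $\mathcal H_{i-1}$-measurable event $\{\Delta_i\le\sqrt\delta/L\}$, and $\xi'_i=\cos U_i$ otherwise. Steps 2 and 3 now give (4). ∎

From now on we replace $\xi_i$ by $\xi'_i$ and drop the prime.

## 5. Conditional means

By (B) and dominated convergence,
$$\sup_{t,\,|u|\le1}|\Phi_t(u)|\le\int\min(\bar\gamma,2\sqrt{\delta\bar\gamma})\,d\lambda=o(1).\tag{6}$$
Define
$$\Theta_i=\int_0^1\big\{-\tfrac12g(r)^2c_{t_{i-1}+r\delta}+\Phi_{t_{i-1}+r\delta}(g(r))\big\}dr,$$
$$\vartheta_i=E_{i-1}\Theta_i,\qquad r_i=E_{i-1}\xi_i-\operatorname{Re}e^{\vartheta_i}.$$

**Lemma 8.**

(a) Under (B) and (N), $|r_i|\le C\sqrt\delta+CE_{i-1}|\Theta_i-\vartheta_i|$.

(b) Uniformly over $\mathcal N$, $\operatorname{Var}_{i-1}\xi_i\ge1/C$ and $\sum_iEr_i^2\to0$.

(c) For a fixed price model in $\mathcal N$ and bounded $\mathcal F$-measurable $Z$, $\sum_iE[\operatorname{Cov}_{i-1}(\xi_i,Z)^2]\to0$.

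*Proof.* Write $s=t_{i-1}$ and $E'=E_{i-1}$, and drop the index $i$. The spot characteristic exponent of $x$ is
$$\psi_t(u)=\mathrm iub_t-\tfrac12u^2c_t+\int(e^{\mathrm iu(\gamma+\Gamma)}-1-\mathrm iu\gamma)\,d\lambda.$$
Let $\Psi=\delta\int_0^1\psi_{s+r\delta}(g(r)/\sqrt\delta)\,dr$. Then
$$\Psi=\Theta+\mathrm i\sqrt\delta\int_0^1g(r)b_{s+r\delta}\,dr+o(\sqrt\delta),\tag{7}$$
because the remainder is at most $\sqrt\delta\int\min(2\sqrt\delta,\bar\gamma)\,d\lambda$.

By Itô's formula, $e^{\mathrm iU-\Psi}$ is the terminal value of a local martingale that starts at 1. It is bounded by (B), so $E'e^{\mathrm iU-\Psi}=1$. Multiplying by $e^{E'\Psi}$ and expanding gives
$$E'e^{\mathrm iU}=e^{E'\Psi}+E'[e^{\mathrm iU}(\Psi-E'\Psi)]+O(E'|\Psi-E'\Psi|^2).\tag{8}$$
Together with (4) and (7), this proves (a).

Now work in $\mathcal N$. Put
$$U^0_t=\sqrt{c_s/\delta}\int_s^tg((r-s)/\delta)\,dW_r,\qquad U^0=U^0_{s+\delta}.$$
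Then $E'|U-U^0|=o(1)$. Indeed, the drift, the $\Gamma$-jumps and the variation of $\sqrt c$ contribute $O(\sqrt\delta)$. Splitting the compensated jumps at $\bar\gamma=\sqrt\delta$ bounds their contribution by
$$\Big(\int_{\{\bar\gamma\le\sqrt\delta\}}\bar\gamma\,d\lambda\Big)^{1/2}+C\delta^{1/4}.$$
By (4), it follows that
$$\operatorname{Cov}'(\xi,\cos U)=\tfrac12(1-e^{-\bar gc_s})^2+o(1).$$
Cauchy–Schwarz gives the variance bound in (b).

Itô's formula also gives $\cos U^0=E'\cos U^0+\int_s^{s+\delta}\phi_r\,dW_r$. Here $\phi_r$ is $\sin U^0_r$ times an $\mathcal F_s$-measurable factor bounded by $C\delta^{-1/2}$. By symmetry, $E'\phi_r=0$.

Let $M$ be any square-integrable martingale with $d\langle M,W\rangle_r=\beta_r\,dr$, and let $t\in[s,s+\delta]$. Then
$$E'[\cos U^0\,(M_t-M_s)]=\int_s^tE'[\phi_r(\beta_r-E'\beta_r)]\,dr.$$
Consequently,
$$|E'[\cos U\,(M_t-M_s)]|^2\le o(1)E'(M_{s+\delta}-M_s)^2+C\int_s^{s+\delta}E'|\beta_r-E'\beta_r|^2dr.\tag{9}$$
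Summed over windows, the right side has expectation at most $o(1)E\langle M\rangle_1+C\operatorname{osc}_\delta(\beta)$. Taking $M_t=E[Z|\mathcal F_t]$ and using (4) proves (c).

To finish (b), take real parts in (8). The last term is $O(\delta)$. The drift in (7) is purely imaginary and $\operatorname{Im}\vartheta=o(1)$, so
$$\operatorname{Re}e^{E'\Psi}=\operatorname{Re}e^\vartheta+o(\sqrt\delta).$$
Up to $o(\sqrt\delta)$, the middle term has three parts.

- The $\Phi$-part is $o(\sqrt\delta)$ by (J).
- The square of the drift part is at most $\int_s^{s+\delta}E'|b_r-E'b_r|^2dr$.
- The real part of the $c$-part is controlled by (9), because $c_t-E'c_t=M_t-M_s+O(\delta)$ for the martingale part $M$ of $c$.

Squaring, summing over the at most $1/\delta$ windows, and using (4) proves (b). ∎

We now pass to blocks. Let $\mathbb E_j=E_{2kj}$ and write $X_j=G_j+D_j$, where
$$G_j=(2k)^{-1/2}\sum_{i\in\text{block }j}\varsigma_i(\xi_i-E_{i-1}\xi_i).$$
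By (4) and Burkholder's inequality,
$$\mathbb E_{j-1}G_j=0,\qquad\mathbb E_{j-1}G_j^4\le C.\tag{10}$$
Put $\theta_j=-\frac12\bar gc_{s_j}+\int_0^1\Phi_{s_j}(g(r))\,dr$. By (6), $\operatorname{Re}e^{\theta_j}\ge1/C$. The signs in a block sum to zero, so
$$D_j=(2k)^{-1/2}\sum_{i\in\text{block }j}\varsigma_i\Big\{\operatorname{Re}[e^{\theta_j}(\vartheta_i-\theta_j)]+O(|\vartheta_i-\theta_j|^2)+r_i\Big\}.\tag{11}$$
The variables $\vartheta_i$ and $\theta_j$ are bounded. We also use
$$\pi_j\le\frac1k,\qquad\sum\pi_j^2\le\frac2k,\qquad\sum\sqrt{\pi_j}\le2\sqrt J,\qquad\sum\pi_j=\log(1/\kappa)+O(1).\tag{12}$$

## 6. Proof of Theorem 1

Consider any sequence of models in $\mathcal N$. For $i$ in block $j$,
$$|\mathbb E_{j-1}(\vartheta_i-\theta_j)|+\mathbb E_{j-1}|\vartheta_i-\theta_j|^2\le Ch,\qquad|r_i|\le C\sqrt\delta.$$
Put $\bar D_j=\mathbb E_{j-1}D_j$. Lemma 8 and (11) give
$$\mathbb E_{j-1}G_j^2\ge\frac1C,\qquad\mathbb E_{j-1}D_j^2\le C\kappa,\qquad\sum_jE\bar D_j^2\le C\kappa+2\sum_iEr_i^2\to0.\tag{13}$$
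In particular,
$$E\sum_j\pi_j(X_{j-1}X_j-G_{j-1}G_j)^2\le C\kappa\sum_j\pi_j\to0.\tag{14}$$

*The normalization.* For predictable weights $0\le p_j\le\pi_j$, (10) and (12) show that the martingale sum
$$\sum_jp_jG_{j-1}^2(G_j^2-\mathbb E_{j-1}G_j^2)$$
tends to zero in $L^2$. Hence
$$\sum_jp_jG_{j-1}^2\le C\sum_jp_jG_{j-1}^2G_j^2+o_P(1).\tag{15}$$
In the same way, $\sum\pi_j\le C\sum\pi_jG_{j-1}^2+o_P(1)$. Since $\sum\pi_j\to\infty$, (14) and (15) imply $V_J\to\infty$ in probability.

Moreover, $\sum\pi_j^2E(G_{j-1}G_j)^4\to0$. With (14), this gives $\max_j(V_j-V_{j-1})\to0$ in probability. Therefore
$$\sum_jw_j^2(X_{j-1}X_j)^2=\sum_je^{-V_{j-1}}(V_j-V_{j-1})\xrightarrow{P}\int_0^\infty e^{-v}dv=1.$$

*The central limit theorem.* The martingale differences $m_j=w_jG_{j-1}G_j$ thus satisfy $\sum m_j^2\to1$ in probability and $E\max_jm_j^2\to0$. These two conditions imply $\sum m_j\Rightarrow N(0,1)$ [M, Theorem 2.3].

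Next,
$$S_n-\sum m_j=\sum w_j\{D_{j-1}G_j+X_{j-1}(D_j-\bar D_j)\}+\sum w_jX_{j-1}\bar D_j.$$
The first sum is a martingale sum with variance at most $C\kappa\sum\pi_j\to0$. By (15) with $p_j=w_j^2$, and by (13),
$$\sum w_j^2(G_{j-1}^2+X_{j-1}^2)=O_P(1).\tag{16}$$
Cauchy–Schwarz and (13) show that the second sum is $o_P(1)$. Hence $S_n\Rightarrow N(0,1)$.

*The condition in (1).* Let $\bar v=(2kJ)^{-1}\sum_{i\le2kJ}\operatorname{Var}_{i-1}\xi_i\ge1/C$. The weak law for martingale differences gives
$$J^{-1}\sum X_j^2=\bar v+o_P(1),\qquad(kJ)^{-1}\sum\xi_i^2\ge2\bar v+o_P(1).$$
Thus $P(T_n=S_n)\to1$. The sequence of models was arbitrary, so the convergence is uniform.

*Stability.* It suffices to prove the same limit under $P^Z=Z\cdot P$, for $\mathcal F$-measurable $Z$ with $1/2\le Z\le2$ and $EZ=1$. Under $P^Z$, the conditional mean of $G_j$ is $\bar G_j=\mathbb E_{j-1}[G_jZ]/\mathbb E_{j-1}Z$. It is bounded, and
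$$\sum_jE\bar G_j^2\le4\sum_iE[\operatorname{Cov}_{i-1}(\xi_i,Z)^2]\to0$$
by Lemma 8(c). By (16), $\sum|w_jG_{j-1}\bar G_j|\to0$ in probability. The same central limit theorem now applies to the $P^Z$-martingale differences $w_jG_{j-1}(G_j-\bar G_j)$. ∎

## 7. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* By (2) and (3),
$$\Theta_i=\theta_j-\tfrac12\bar g(c_{t_{i-1}}-c_{s_j})+o_{L^1}(\varrho).$$
The main term is $\mathcal H_{i-1}$-measurable, so $\vartheta_i$ has the same expansion. Also $\sqrt\delta\le k^{-1/2}=o(\varrho)$. Lemma 8(a) therefore gives $E|r_i|=o(\varrho)$. Since $\Phi$ is bounded, we also have $E|\vartheta_i-\theta_j|^2=o(\varrho)$.

By (2), we may replace $c_{t_{i-1}}$ by the average of $c$ over window $i$. Then (10) and (11) give
$$X_j=-\tfrac12\bar g\sqrt{k/2}\,\operatorname{Re}(e^{\theta_j})\,\nabla_jc+o_{L^1}(\sqrt k\,\varrho).$$
On the event $\{J^{-1}\sum|\nabla_jc|\ge a\varrho\}$, it follows that
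$$\Big(J^{-1}\sum X_j^2\Big)^{1/2}\ge J^{-1}\sum|X_j|\ge\sqrt k\,\varrho\,(a/C-o_P(1)).$$
This diverges, while $(kJ)^{-1}\sum\xi_i^2=O_P(1)$. So the condition in (1) fails on that event, outside a set of vanishing probability. ∎

*Proof of Corollary 3.* Take $\varrho=h^H$. Since $h^2=2\kappa\delta$, we have $k\varrho^2=\kappa h^{2H-1}\to\infty$. Itô's isometry gives $\|v_t-v_s\|_2\le C|t-s|^H$ for $|t-s|\le h$, which implies (2).

Taylor's formula gives $\nabla_jc=f'(v_{s_j})\nabla_jv+o_{L^1}(\varrho)$. In $\nabla_jv$, drop $\tilde v$, and replace $\sigma^v_r$ by $\sigma^v_{s_j}$ for $r>s_j$. This costs $o(\varrho)$ in $L^2$. Call the resulting approximation of $\nabla_jc$ by the name $d_j$.

Given $\mathcal F_{s_j}$, the variable $d_j$ is Gaussian. By scaling, its conditional standard deviation is at least $\varrho|f'(v_{s_j})||\sigma^v_{s_j}|/C$. Whatever its conditional mean,
$$E\big[1\wedge(|d_j|/\varrho)\,\big|\,\mathcal F_{s_j}\big]\ge C^{-1}\big(1\wedge|f'(v_{s_j})||\sigma^v_{s_j}|\big).$$
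The weak law for bounded martingale differences yields
$$\frac1{J\varrho}\sum_j|\nabla_jc|\ge C^{-1}\Big(1\wedge\inf_t|f'(v_t)||\sigma_t^v|\Big)-o_P(1).\tag{17}$$
Now apply Theorem 2. ∎

## 8. Proof of Theorem 4

Use the Mandelbrot–Van Ness representation
$$B_t^H=K_H^{-1}\int\big[(t-r)_+^{H-1/2}-(-r)_+^{H-1/2}\big]dB'_r.$$
The constants $K_H$ are bounded above and away from zero for $H\in[H_0,\frac12)$.

We use two filtrations. Sections 4 and 5 are applied after adding the whole path of $B'$ to $\mathcal F_0$. The second filtration $\mathcal K_t$ is generated by the entire unperturbed model, by $\chi$, and by the increments of $B'$ up to time $t$.

Put $\varrho=\epsilon h^H$. The supremum of $|v+\epsilon B^H|$ is tight, so $\inf_tf'(v_t+\epsilon B_t^H)$ is bounded away from zero in probability. Passing to subsequences, it suffices to treat two cases.

**Case 1: $k\varrho^2\to\infty$.** We have $\varrho\to0$, $\sqrt h=o(\varrho)$ and $\epsilon\delta^H=o(\varrho)$. Thus (2) and (3) hold, and
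$$\nabla_jc=f'(v_{s_j}+\epsilon B^H_{s_j})\,\epsilon\nabla_jB^H+o_{L^1}(\varrho).$$
Given $\mathcal K_{s_j}$, the variable $\epsilon\nabla_jB^H$ is Gaussian with standard deviation at least $\varrho/C$. The argument for (17) applies, and Theorem 2 gives the result.

**Case 2: $k\varrho^2\le C$.**

*Step 1: expansion of $X_j$.* Let $O_j=\epsilon\sup_{s_j\le t\le s_{j+1}}|B^H_t-B^H_{s_j}|$. This variable is $\mathcal H_0$-measurable. By scaling and Kolmogorov's criterion, each moment of $kO_j^2$ is bounded. For $t$ in block $j$, Taylor's formula gives
$$\mathbb E_{j-1}(c_t-c_{s_j})=f'(v_{s_j}+\epsilon B^H_{s_j})\,\epsilon(B_t^H-B^H_{s_j})+O(h+O_j^2).$$
Also $\mathbb E_{j-1}|\vartheta_i-\theta_j|^2\le C(h+O_j^2)$. Since $B^H$ is known at time zero, Lemma 8(a) gives $|r_i|\le C\sqrt\delta$.

Put $M_j=X_j-\mathbb E_{j-1}X_j$. It follows from (10) and (11) that
$$X_j=M_j+A_jR_j+\tilde r_j,\qquad\mathbb E_{j-1}X_j^2\le C(1+kO_j^2),\qquad\|\tilde r_j\|_2\le Ck^{-1/2},\tag{18}$$
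where
$$A_j=-\tfrac12\operatorname{Re}(e^{\theta_j})f'(v_{s_j}+\epsilon B^H_{s_j})<0,$$
$$R_j=\epsilon\bar g\sqrt{k/2}\int\big(B^H_{s_j+(t+1/2)h}-B^H_{s_j+th}\big)\,\mathsf m(dt).$$
Here $\mathsf m$ is the probability measure on $[0,\frac12]$ with density proportional to $g(2kt\bmod1)^2$.

Put $F_j=e^{-V_{j-1}/2}A_j$. By (18), $E(X_{j-1}X_j)^2\le C$, so $E(V_j-V_{j-1})\le C/k$. Also $\|A_j-A_{j-1}\|_2\le C(\sqrt h+\varrho)$. Using $(1-e^{-x/2})^2\le x$ for $x\ge0$, we get
$$\|A_j-A_{j-1}\|_2+\|F_j-F_{j-1}\|_2\le Ck^{-1/2}.\tag{19}$$

*Step 2: the error terms.* Expand
$$X_{j-1}X_j=X_{j-1}M_j+(X_{j-1}\tilde r_j+\tilde r_{j-1}A_jR_j)+M_{j-1}A_jR_j+A_{j-1}A_jR_{j-1}R_j.$$
Multiply by $w_j\le k^{-1/2}$ and sum over $j$, noting that $J/k\le1/\kappa$.

- The first term gives a martingale sum with variance at most $C/\kappa$.
- The second gives a sum with $L^1$ norm at most $C/\kappa$.
- The third gives $\sum\sqrt{\pi_j}F_jR_jM_{j-1}$. By (18) and (19), replacing $F_j$ by $F_{j-1}$ costs at most $C/\kappa$ in $L^1$. What remains is a martingale sum with variance at most $C/\kappa$.

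For the last term, put $u_j=w_jA_{j-1}A_j\ge0$ and $\hat R_j=E[R_j|\mathcal K_{s_j}]$. If $u_j$ is computed from the original, unmodified window statistics, it is $\mathcal K_{s_j}$-measurable. Then $\sum u_jR_{j-1}(R_j-\hat R_j)$ is a martingale sum with variance at most $C/\kappa$. The original and modified weights agree with probability tending to one. Therefore
$$S_n=(1-2H)k\varrho^2\sum_ju_j\Xi_j+O_P(1/\kappa),\qquad\Xi_j=\frac{R_{j-1}\hat R_j}{(1-2H)k\varrho^2}.\tag{20}$$

*Step 3: the stationary sequence $\Xi_j$.* Increments of $B^H$ over disjoint intervals $I,I'$ have covariance
$$-H(1-2H)\int_I\int_{I'}|r-r'|^{2H-2}dr\,dr'.$$
Since $ER_{j-1}\hat R_j=ER_{j-1}R_j$, it follows that $E\Xi_j\le-1/C$.

After rescaling time, $R_j/(\sqrt k\varrho)=\int\varphi(j-1-r)\,d\tilde B_r$ for a Brownian motion $\tilde B$, where
$$\varphi(y)=\frac{\bar g}{\sqrt2K_H}\int\big[(y+t+\tfrac12)_+^{H-1/2}-(y+t)_+^{H-1/2}\big]\mathsf m(dt).$$
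This kernel vanishes for $y\le-1$, and $\|\varphi\|_2\le C$. The kernel of $\hat R_j/(\sqrt k\varrho)$ is $\varphi1_{(0,\infty)}$. For $y>0$,
$$|\varphi(y)|\le C(1-2H)\int_y^{y+1}r^{H-3/2}dr\le C(1-2H)(1+y^{H_0-1/2})\log(1+1/y).$$
The last function of $y$ is square-integrable.

Thus the kernels of $R_j/(\sqrt k\varrho)$ and $\hat R_j/((1-2H)\sqrt k\varrho)$ have bounded $L^2$ norms and uniformly small $L^2$ tails. By the Gaussian fourth-moment formula, $\|\Xi_j\|_2\le C$, and $\operatorname{Cov}(\Xi_j,\Xi_{j+r})\to0$ as $r\to\infty$, uniformly in $n$. Hence an average of $r$ consecutive terms $\Xi_j-E\Xi_j$ has $L^2$ norm at most $\eta_r$, for a sequence $\eta_r\to0$ that does not depend on $n$.

*Step 4: conclusion.* By (19), $\|u_j-u_{j-1}\|_2\le C\sqrt{\pi_j/k}$. Freeze $u_j$ on consecutive stretches of a fixed length $r$. Using (12), we obtain
$$E\Big|\sum_ju_j(\Xi_j-E\Xi_j)\Big|\le C\sqrt J\,(r/\sqrt k+\eta_r).$$
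Letting $n\to\infty$ and then $r\to\infty$ shows that the sum is $o_P(\sqrt J)$.

We have $V_{\lfloor J/2\rfloor}=O_P(1)$ and $\pi_j\ge1/(CJ)$. Also $\min_j|A_j|$ is bounded away from zero in probability. Hence so is $J^{-1/2}\sum u_j$.

By (20), $S_n$ is therefore $-\Lambda^*$ times a positive variable bounded away from zero in probability, plus $o_P(\Lambda^*)+O_P(1/\kappa)$, where
$$\Lambda^*=(1-2H)k\varrho^2\sqrt J\asymp(1-2H)\epsilon^2\kappa\,(\kappa\delta)^{H-3/4}\ge\kappa\Lambda_n/C.$$
Since $\kappa^2\Lambda_n\to\infty$, we conclude that $T_n\le S_n\to-\infty$ in probability. ∎

## 9. Proof of Theorem 5

We split the perturbation at frequency $\sqrt N$. The Brownian part of the volatility hides the low frequencies, and sampling error hides the high ones.

We use a standard consequence of Pinsker's inequality, where $\|\cdot\|_F$ is the Frobenius norm:
$$d_{TV}\big(N(0,\Sigma),N(0,\Sigma+\Delta)\big)\le2\|\Sigma^{-1/2}\Delta\Sigma^{-1/2}\|_F.\tag{21}$$

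*Step 1: spectral decomposition.* Say that a centered Gaussian process has spectrum $p$ if its covariance is
$$\frac1{2\pi}\int(e^{\mathrm i\omega t}-1)(e^{-\mathrm i\omega s}-1)\,\omega^{-2}p(\omega)\,d\omega.$$
Then $\nu B$ has spectrum $\nu^2$. The process $B+\epsilon B^H$ has spectrum
$$p(\omega)=1+\epsilon^2d_H|\omega|^{1-2H},\qquad d_H=\Gamma(2H+1)\sin(\pi H)\le1.$$

Take $\nu^2=p(\sqrt N)$. If $1-2H\ge N^{-1/8}$, then $\nu^2-1\le\Lambda_nN^{-1/8}$. Otherwise $\nu^2-1\le N^{1/2-H}=1+o(1)$. So $\nu\in[1,2]$ for large $n$. If $\limsup H_n<1/2$, we may instead take $\nu=1$.

With either choice, $\phi=p-\nu^2$ is nonnegative for $|\omega|>\sqrt N$. For $y>0$ it satisfies
$$|\phi(\sqrt Ny)|\le C\Lambda_nN^{-1/4}(1+|\log y|)\max(1,y^{1-2H_0}).$$
Consequently,
$$\int_{|\omega|\le\sqrt N}\phi^2\le C\Lambda_n^2,\qquad\int_{|\omega|>\sqrt N}\frac{\phi^2}{\omega^4}\le\frac{C\Lambda_n^2}{N^2},\qquad\int_{|\omega|>\sqrt N}\frac\phi{\omega^2}\le CN^{-3/4}.\tag{22}$$

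In law, $B+\epsilon B^H=B^{\rm lo}+Y-Y_0$, where $B^{\rm lo}$ and $Y$ are independent. The process $B^{\rm lo}$ has spectrum $\nu^2+\phi1_{\{|\omega|\le\sqrt N\}}$. The process $Y$ is stationary Gaussian, with spectral density $\phi1_{\{|\omega|>\sqrt N\}}/(2\pi\omega^2)$.

By Plancherel's theorem and (22), the covariance operator $\mathcal C$ of $Y$ on $L^2[0,1]$ satisfies
$$\|\mathcal C\|_{HS}\le C\Lambda_n/N.\tag{23}$$
Also $EY_t^2\le CN^{-3/4}$ and $E|Y_t-Y_s|^2\le|t-s|^{2H_0}$. Dudley's entropy bound gives $E\|Y\|_\infty\le CN^{-3/8}\sqrt{\log N}$. Hence the event $\mathcal E=\{\|Y\|_\infty\le N^{-1/3}\}$ has probability tending to one.

*Step 2: low frequencies.* On any dyadic grid, the normalized increments of $B^{\rm lo}$ have covariance $\nu^2I$ plus a compression of the operator on $L^2[0,1]$ with kernel
$$\frac1{2\pi}\int_{|\omega|\le\sqrt N}e^{\mathrm i\omega(t-s)}\phi(\omega)\,d\omega.$$
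By (22), its Hilbert–Schmidt norm is at most $C\Lambda_n$. Applying (21) and refining the grid shows that the laws of $B^{\rm lo}$ and $\nu B$ are within $C\Lambda_n$ in total variation.

Replacing $v_0-Y_0$ by $v_0$ costs at most $E|Y_0|\to0$ in total variation, as one sees by conditioning on $(B^{\rm lo},Y)$.

It remains to compare the data under $c=f(v+Y)$ and under $c=f(v)$, where $v=v_0+B^{\rm lo}$. We condition on $v$. All bounds below are uniform in $v$.

*Step 3: a matrix bound.* The observation $y_0$ is independent of the rest and carries no information. Given $c$, the vector $(y_1,y_2-y_1,\dots,y_n-y_{n-1})$ is centered Gaussian with covariance $\Delta(c)+\tau^2D$, where
$$\Delta(u)=\operatorname{diag}\Big(\int_{(l-1)/n}^{l/n}u_t\,dt\Big)_{l\le n}.$$
The matrix $D$ is tridiagonal, with diagonal $(1,2,\dots,2)$ and off-diagonal entries $-1$.

Put $\omega_r=(2r-1)\pi/(2n+1)$ for $1\le r\le n$. The eigenvalues of $D$ are $4\sin^2(\omega_r/2)$. Its orthonormal eigenvectors have entries $2(2n+1)^{-1/2}\cos((l-\frac12)\omega_r)$, whose squares are at most $2/n$.

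Let $\Sigma=\Delta(f(v))+\tau^2D$ and $A_u=\Sigma^{-1/2}\Delta(u)\Sigma^{-1/2}$. We have $\Sigma\succeq\Sigma_*:=I/(Kn)+\tau^2D$. Hence $\|A_u\|_{op}\le K\|u\|_\infty$, and
$$\|A_u\|_F^2\le\operatorname{tr}(\Delta(u)^2\Sigma_*^{-2})\le2\|u\|_2^2\sum_{r=1}^n\big(K^{-1}+4n\tau^2\sin^2(\omega_r/2)\big)^{-2}\le CN\|u\|_2^2.\tag{24}$$

*Step 4: high frequencies.* On $\mathcal E$, we have $f(v+Y)=f(v)+u+O(N^{-2/3})$ uniformly in time, where $u=f'(v)Y$. The bound (24) also holds with $f(v+Y)$ in place of $f(v)$. By (21), dropping the remainder therefore costs $O(N^{-1/6})$ in total variation.

After whitening, we must compare $N(0,I)$ with the mixture of the laws $N(0,I+A_u)$ over $Y$ conditioned on $\mathcal E$. Let primes denote an independent copy. A Gaussian integration shows that the chi-square divergence of the mixture satisfies
$$1+\chi^2=E\big[\det(I-A_uA_{u'})^{-1/2}\,\big|\,\mathcal E\cap\mathcal E'\big].$$
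On $\mathcal E\cap\mathcal E'$,
$$\|A_uA_{u'}\|_F^2\le\|A_u\|_{op}^2\|A_{u'}\|_F^2\le CN^{-1/3}.$$
Expanding the log-determinant gives
$$1+\chi^2\le(1+o(1))\,E\exp\big(\tfrac12\operatorname{tr}A_uA_{u'}\big).$$

By (24), $\operatorname{tr}A_uA_{u'}=\langle Y,\mathcal MY'\rangle$ for a symmetric finite-rank operator $\mathcal M$ on $L^2[0,1]$ with $\|\mathcal M\|_{op}\le CN$. Let $\mu_r$ be the eigenvalues of $\mathcal C^{1/2}\mathcal M\mathcal C^{1/2}$. By (23),
$$\sum_r\mu_r^2\le\|\mathcal M\|_{op}^2\|\mathcal C\|_{HS}^2\le C\Lambda_n^2\to0.$$
The bilinear form has the law of $\sum_r\mu_rZ_rZ_r'$, where the $Z_r,Z'_r$ are independent standard normal variables. Thus
$$E\exp\big(\tfrac12\operatorname{tr}A_uA_{u'}\big)=\prod_r(1-\mu_r^2/4)^{-1/2}\to1.$$
So $\chi^2\to0$. Together with Step 2 and $P(\mathcal E)\to1$, this proves the theorem. ∎
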